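# A one-page proof of the quantitative robust uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Romberg showed that a signal supported on a random set of times cannot put more than half of its energy on a random set of frequencies, when the two sets have total size of order $N/\sqrt{\log N}$. We prove this from Parseval's identity, the Cauchy–Schwarz inequality and the first-moment method. The idea is to apply the elementary Donoho–Stark bound to each Walsh coefficient of a random vector. The proof allows total size $N/8$, with failure probability at most $Ne^{-0.12\sqrt N}$. One more paragraph gives the optimal constant.

## 1. Introduction

Let $F$ be the unitary $N\times N$ discrete Fourier matrix and write $\hat f=Ff$. Choose $T,\Omega\subset\{0,\dots,N-1\}$ by putting each time in $T$ with probability $p$ and each frequency in $\Omega$ with probability $q$, all independently. We take $0<p,q<1$, since there is nothing to prove if a set is empty. The main theorem of Candès and Romberg [3, Theorem 3.1] is the following.

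**Theorem A.** *Let $\beta\ge1$, $N\ge512$ and $L=(\beta+1)\log N$. Suppose that*
$$
\mathbb E|T|+\mathbb E|\Omega|\le \kappa N/\sqrt L ,
$$
*where $\kappa=0.3807+o(1)$, or $\kappa=0.2660$ in the finite-sample form. Then, with probability $1-O(\log N\cdot N^{-\beta})$,*
$$
\begin{aligned}
\|\hat f\,1_\Omega\|^2&\le\tfrac12\|f\|^2 &&\text{for every } f \text{ supported on } T,\\
\|f\,1_T\|^2&\le\tfrac12\|f\|^2 &&\text{for every } f \text{ with } \hat f \text{ supported on } \Omega .
\end{aligned}\tag{UP}
$$
*In particular, no nonzero $f$ supported on $T$ has $\hat f$ supported on $\Omega$.*

The implied constant depends on $\beta$, as it must (Remark 1). The paper [3] also assumes that $\mathbb E|T|,\mathbb E|\Omega|\ge4L$, which we do not need.

### Earlier proofs

The argument in [3] rests on a long combinatorial moment estimate of Candès, Romberg and Tao [4].

The simplest proof I know is Tropp's [9], which also gives a stronger result. For uniformly random sets with $|T|+|\Omega|\le c(\varepsilon)N$ and $N\ge N(\varepsilon)$, he shows that (UP) fails with probability at most $\exp(-N^{1/2-\varepsilon})$. Here $c(\varepsilon)\ge e^{-C/\varepsilon}$. He reduces to equal densities, bounds the moments of the norm at density $1/N$, and transfers this bound to constant density by the extrapolation theorem of Bourgain and Tzafriri [2]. That theorem rests in turn on V. A. Markov's inequality for the coefficients of a polynomial, which comes from the extremal theory of Chebyshev polynomials.

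General bounds for random submatrices [5, 10] use decoupling together with the noncommutative Khintchine or matrix Chernoff inequality. Simply fixing $T$ and applying a matrix Chernoff bound cannot prove Theorem A (Remark 2).

### What is new

We prove the following inequality directly. The proof uses no counting of walks or partitions, no extrapolation, no decoupling and no concentration inequality.

**Theorem 1.** *Let $U$ be an $N\times N$ matrix with operator norm $\|U\|\le1$ and entries of modulus at most $\mu>0$. Let $U_{\Omega T}$ be its submatrix with rows $\Omega$ and columns $T$, and put $s=\sqrt p+\sqrt q$. If $s<r\le1$, then*
$$
\mathbb P\big(\|U_{\Omega T}\|\ge r\big)\le N\exp\Big(-\frac{2(r-s)^2}{r\mu}\Big).
$$

**Corollary 2.** *For every $N$, if $\mathbb E|T|+\mathbb E|\Omega|\le N/8$, then* (UP) *fails with probability at most $Ne^{-0.12\sqrt N}$.*

Sections 2 and 3 prove these statements and Theorem A from scratch. Section 4 is a supplement. It finds the limit of $\|F_{\Omega T}\|$, as conjectured by Farrell [7], and hence the best constant in place of $1/8$.

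Three ideas are borrowed.

- Bounding a small submatrix by its Frobenius norm is the uncertainty principle of Donoho and Stark [6].
- Treating a random matrix as a deterministic operator on polynomials is developed systematically by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [1].
- The projection $X\mapsto X'$ below was suggested by Zhandry's method of recording quantum queries [11].

To my knowledge, Lemma 3 and the resulting proof are new.

## 2. Proof of Theorem 1

Index the columns and rows of $U$ by disjoint sets $I\supset T$ and $J\supset\Omega$. For $i\in I\cup J$, let $\delta_i\in\{0,1\}$ indicate whether $i$ is selected. Put
$$
P=\operatorname{diag}(\delta_i)_{i\in I},\qquad Q=\operatorname{diag}(\delta_i)_{i\in J},\qquad A=QUP,
$$
so that $\|A\|=\|U_{\Omega T}\|$.

A *random vector* is a function of the $\delta_i$ with values in $\mathbb C^I$ or $\mathbb C^J$. For random vectors we always use the $L^2$ inner product and norm,
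$$
\langle X,Y\rangle=\mathbb E\sum_i X(i)\overline{Y(i)},\qquad \|X\|^2=\langle X,X\rangle .
$$
By independence, the Walsh functions
$$
\chi_S=\prod_{i\in S}\frac{\delta_i-\mathbb E\delta_i}{\sqrt{\operatorname{Var}\delta_i}},\qquad S\subset I\cup J,
$$
form an orthonormal basis for the scalar functions of the $\delta_i$. So every random vector has an expansion $X=\sum_S x_S\chi_S$ with deterministic vectors $x_S$. If $X$ is a polynomial of degree at most $d$ in the $\delta_i$, then $x_S=0$ for $|S|>d$.

Let $x_S'$ be $x_S$ with its coordinates outside $S$ set to zero, and define
$$
X'=\sum_S x'_S\,\chi_S .
$$
By Parseval's identity, $X\mapsto X'$ is an orthogonal projection.

**Lemma 3.** *If $X=PX$ and $X$ has degree at most $d$, then*
$$
\|QUX\|\le(s+\mu d/2)\,\|X\|.
$$

*Proof.* Put $Y=QUX$. The coordinate $t$ of $X-X'$ is $\sum_{S\not\ni t}x_S(t)\chi_S$, which is the average of $X(t)$ over $\delta_t$. Since $X=PX$, we can write $X(t)=\delta_tZ$ with $Z$ not depending on $\delta_t$. The average is then $pZ$, and $\mathbb E|pZ|^2=p\,\mathbb E|\delta_tZ|^2$. Summing over $t$, and treating $Y=QY$ in the same way, gives
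$$
\|X-X'\|=\sqrt p\,\|X\|,\qquad \|Y-Y'\|=\sqrt q\,\|Y\|. \tag{1}
$$

Next, $\langle UX',Y'\rangle=\sum_{|S|\le d}\langle Ux'_S,y'_S\rangle$. The term indexed by $S$ involves only the rows $S\cap J$ and columns $S\cap I$ of $U$. This submatrix has Frobenius norm at most $\mu\sqrt{|S\cap I|\,|S\cap J|}\le\mu d/2$. By Cauchy–Schwarz,
$$
|\langle UX',Y'\rangle|\le\frac{\mu d}2\sum_S\|x_S'\|\,\|y_S'\|\le\frac{\mu d}{2}\,\|X'\|\,\|Y'\|. \tag{2}
$$

Using (1), (2) and $\|U\|\le1$, we obtain
$$
\begin{aligned}
\|Y\|^2=\langle UX,Y\rangle
&=\langle U(X-X'),Y\rangle+\langle UX',Y-Y'\rangle+\langle UX',Y'\rangle\\
&\le(\sqrt p+\sqrt q+\mu d/2)\,\|X\|\,\|Y\|. \qquad\square
\end{aligned}
$$

By symmetry, the lemma also holds with $(P,Q,U)$ replaced by $(Q,P,U^*)$.

*Proof of Theorem 1.* Start from $P$ and multiply on the left alternately by $QU$ and $PU^*$:
$$
M_0=P,\qquad M_1=QUM_0=A,\qquad M_2=PU^*M_1=A^*A,\qquad M_3=AA^*A,\quad\dots
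$$
The columns of $M_{j-1}$ have degree at most $j$, so Lemma 3 or its symmetric form applies to each of them with $d=j$. Write $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. Since $\mathbb E\|M_0\|_{\mathrm F}^2=pN$, we get
$$
\mathbb E\|M_n\|_{\mathrm F}^2\le pN\prod_{j=1}^n(s+\mu j/2)^2\qquad(n\ge0). \tag{3}
$$
If $\|A\|\ge r$, then $\|M_n\|_{\mathrm F}\ge r^n$. Put $\varepsilon=r-s$. Using (3), then $p\le(s/r)^2$, and finally $x\le e^{x-1}$,
$$
\mathbb P(\|A\|\ge r)\le\frac{\mathbb E\|M_n\|_{\mathrm F}^2}{r^{2n}}
\le N\prod_{j=0}^n\Big(\frac{s+\mu j/2}{r}\Big)^2
\le N\exp\Big(-\frac2r(n+1)\Big(\varepsilon-\frac{\mu n}4\Big)\Big).
$$
Take $n=\lfloor2\varepsilon/\mu\rfloor$. Then $n+1\ge2\varepsilon/\mu$ and $\varepsilon-\mu n/4\ge\varepsilon/2$, which gives the theorem. $\square$

## 3. The uncertainty principle

*Proof of Corollary 2.* The two lines of (UP) say that $F_{\Omega T}$ and its adjoint have norm at most $1/\sqrt2$. If $p+q\le1/8$, then $s\le\sqrt{2(p+q)}\le1/2$. Apply Theorem 1 with $U=F$, $\mu=N^{-1/2}$ and $r=1/\sqrt2$, and note that
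$$
2(r-\tfrac12)^2/r=3/\sqrt2-2>0.12. \qquad\square
$$

*Proof of Theorem A.* We have $\sqrt L\ge\sqrt{2\log512}>3.5$. So the hypothesis gives $p+q\le1/8$ whenever $\kappa\le0.4375$. This covers $\kappa=0.2660$ for every $N\ge512$. It covers $\kappa=0.3807+o(1)$ for all but finitely many $N$, and those are absorbed in the $O(\cdot)$. By Corollary 2, the failure probability is at most $Ne^{-0.12\sqrt N}=O(N^{-\beta})$. $\square$

In the finite-sample form we have $p+q\le0.076$ and $s\le0.39$. Theorem 1 then gives the explicit failure probability $Ne^{-0.28\sqrt N}$, which is at most $N^{-\beta}$ whenever $L\le0.28\sqrt N$.

The moment bound (3) is useful even at $N=512$. Assume $p\le q$ by symmetry, take $n=11$, and apply the AM–GM inequality to the product. The failure probability is then at most $19.5\cdot0.55^{11}<0.03$.

## 4. Supplement: the optimal constant

Adding angles instead of lengths in Lemma 3 makes the bound sharp.

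**Theorem 4.** *If $U$ is unitary and $p+q<1$, then Theorem 1 holds with $s$ replaced by*
$$
s_*=\sqrt{p(1-q)}+\sqrt{q(1-p)}.
$$

*Proof.* In the setting of Lemma 3, choose $a,b,c\in[0,\pi/2]$ with
$$
\sin a=\sqrt p,\qquad \sin b=\sqrt q,\qquad \sin c=\min(1,\mu d/2).
$$
Then $a+b<\pi/2$ and $s_*=\sin(a+b)$. We may assume $X,Y\ne0$, and then $X',Y'\neq0$ by (1).

The angle
$$
\angle(V,W)=\arccos\frac{\operatorname{Re}\langle V,W\rangle}{\|V\|\,\|W\|}
$$
satisfies the triangle inequality. Since $X'$ and $Y'$ are orthogonal projections of $X$ and $Y$, and $U$ is unitary, (1) gives $\angle(UX,UX')=a$ and $\angle(Y,Y')=b$. By (2), $\angle(UX',Y')\ge\pi/2-c$. Hence $\angle(UX,Y)\ge\pi/2-a-b-c$, and
$$
\frac{\|Y\|}{\|X\|}=\cos\angle(UX,Y)\le\sin\min\Big(a+b+c,\frac\pi2\Big)\le\sin(a+b)+\sin c\le s_*+\frac{\mu d}2 .
$$
So Lemma 3 holds with $s_*$ in place of $s$. Since $p\le s_*^2$, the rest of the proof is unchanged. $\square$

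For the matching lower bound, and only there, we use a theorem of Farrell [7, Theorem 3.1], whose parameters are our $1-p$ and $1-q$. For fixed $p,q$, the empirical distribution of the squared singular values of $F_{\Omega T}$ converges almost surely to a law with positive density on a nonempty open interval whose right endpoint is $s_*^2$.

**Corollary 5.** *For fixed $p,q>0$ with $p+q<1$, we have $\|F_{\Omega T}\|\to s_*$ almost surely as $N\to\infty$.*

*Proof.* Farrell's theorem gives $\liminf\|F_{\Omega T}\|\ge s_*$. Theorem 4 and the Borel–Cantelli lemma give $\limsup\|F_{\Omega T}\|\le s_*$. $\square$

This confirms Farrell's conjecture on the largest eigenvalue in the Fourier case, which Kunisky also lists as an open problem [8, §1.4].

By Cauchy–Schwarz, $s_*^2\le(p+q)(2-p-q)$, with equality when $p=q$. So the constant $1/8$ in Corollary 2 can be replaced by any
$$
\tau<1-1/\sqrt2=0.2928\ldots,
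$$
with failure probability at most $Ne^{-c(\tau)\sqrt N}$ for some $c(\tau)>0$. By Corollary 5, no $\tau>1-1/\sqrt2$ works.

## 5. Remarks

**1. The dependence on $\beta$ is necessary.** Let $N$ be a square. The indicator of the multiples of $\sqrt N$, the Dirac comb, is its own Fourier transform [6]. Both $T$ and $\Omega$ contain its support with probability $(pq)^{\sqrt N}$, and then (UP) fails. So the order $\sqrt N$ of the exponent in Corollary 2 is optimal.

Now choose $\beta$ so that $L=N^{3/5}$, and let $p=q=4L/N$. All the hypotheses of [3] hold for large $N$. The failure probability is at least $N^{-\sqrt N}$, which is far larger than $\log N\cdot N^{-\beta}=N\log N\cdot e^{-N^{3/5}}$. Thus the implied constant in Theorem A cannot be uniform in $\beta$.

**2. Both sets must be random.** Theorem A is sometimes quoted with $T$ fixed and arbitrary, for instance in [9]. That version is false.

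Let $N$ and $k\asymp(\log N)^{3/4}$ be powers of two. Let $T$ consist of the multiples of $k$, and let $q=1/k$. Then $|T|+\mathbb E|\Omega|=o(N/\sqrt{\log N})$. The Fourier transforms of the modulations of $1_T$ are supported on $N/k$ disjoint cosets, each of size $k$. The set $\Omega$ contains one of these cosets with probability
$$
1-(1-k^{-k})^{N/k}\to1,
$$
and then $\|F_{\Omega T}\|=1$. By monotonicity, the same holds for a uniformly random $\Omega$ of size $2N/k$.

**3. General pairs of bases.** Take $U=\Phi_2^*\Phi_1$ for orthonormal bases $\Phi_1,\Phi_2$ of mutual coherence $\mu$. Theorem 1 gives the analogue of (UP) with failure probability at most $N^{-\beta}$ whenever $p+q\le1/8$ and $\mu\le0.12/L$.

This contains [3, Theorem 5.1], with $C_1=1$. Indeed, the hypothesis of that theorem and the standing assumption of [3] give
$$
8L\le(p+q)N\le\mu^{-2}L^{-5/2}.
$$
Since $\mu^2\ge1/N$ and $L>12$, it follows that $p+q\le L^{-5/2}<1/8$ and $(\mu L)^2\le1/(8L^{3/2})<0.12^2$.
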